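\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainth}{Theorem}
\newtheorem*{koebeth}{Koebe's One-Quarter Theorem}

\begin{document}

\title[A short proof of a generalized completeness lemma]{A short proof of a generalized completeness lemma in minimal surface theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 We deduce the generalized completeness lemma of Okuyama and Yamanoi
 directly from Koebe's one-quarter theorem and Riemann's theorem on
 removable singularities.
\end{abstract}

\maketitle

This note gives a short proof of the following result of Okuyama and Yamanoi
\cite{OY}, which solved a problem of Umehara and Yamada \cite[Question C]{UY}.

\begin{mainth}
 Put $\Omega:=\{\zeta\in\bC;|\zeta|>1\}$. Suppose that $f:\Omega\to\bC$ is
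 holomorphic and has no zeros, that $n\ge 0$ is an integer, and that
 \begin{gather}
  \int_\gamma|\log\zeta|^n|f(\zeta)||d\zeta|=\infty\label{eq:complete}
 \end{gather}
 for all real-analytic curves $\gamma:[0,1)\to\Omega$ which tend to $\infty$.
 Then $f$ is meromorphic at $\infty$.
\end{mainth}

Here $\log\zeta$ is continued along $\gamma$; the choice of its initial value
plays no role below. The case $n=0$ is the completeness lemma of MacLane and Voss
(see Osserman \cite[Lemma 9.6]{O}). Its classical proof replaces $f$ by an entire
function, continues an inverse of a primitive to a maximal disk, and follows a radius
of that disk. Umehara and Yamada \cite{UY}, who met the weighted problem in the study of
constant mean curvature one surfaces in de Sitter $3$-space (see also \cite{UYc}),
pointed out the obstacle to this argument for $n>0$: one has to estimate $\arg\zeta$
along the resulting curve. The proof in \cite{OY} also passes to an entire $f$, and then
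studies the asymptotic curves of a primitive of $z^nf(e^z)e^z$ by means of a
triangulation argument, harmonic measure estimates, and theorems of Iversen, Hadamard and
Lindel\"of. It is noted there that, apart from the real-analyticity of $\gamma$, the
Theorem can also be derived from Huber's work on subharmonic functions \cite{Huber57}.

The proof below needs neither potential theory nor the reduction to entire functions.
On a disk of small radius, an inverse $\phi$ of a primitive of $f$ is injective and
omits $0$, so Koebe's theorem bounds $\phi'/\phi$. This one inequality is used twice.
Along the radii, it gives the missing estimate of $\log\zeta$. At the center, it shows
that $1/(\zeta f(\zeta))$ is bounded near $\infty$.

The maximal disk is taken from the argument in \cite{O}. The plan of making a weight
integrable along the radii of such a disk by a Schwarz-type inequality is familiar from
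Fujimoto's work on the Gauss map \cite{F}. Bounding the logarithmic derivative of an
inverse branch by Koebe's theorem is a standard device as well; see Eremenko and Lyubich
\cite{EL} and, in connection with curves tending to $\infty$, Langley \cite[\S5]{L}.

\begin{proof}
 Write $\bD_r(a):=\{w\in\bC;|w-a|<r\}$ and $\bD_r:=\bD_r(0)$.
 The integral of $f(\zeta)d\zeta$ over any closed curve in $\Omega$ is an integer
 multiple of $P:=\int_{|\zeta|=2}f(\zeta)d\zeta$. Choose $\delta>0$ so small that
 \begin{gather}
  |f|\ge\delta\ \text{ on }\{2\le|\zeta|\le 3\},
  \qquad\text{and}\qquad
  2\delta\le|P|\ \text{ if }P\neq 0.\label{eq:delta}
 \end{gather}

 Fix $\zeta_0$ with $|\zeta_0|>3$. As $f(\zeta_0)\neq 0$, the local primitive of $f$
 vanishing at $\zeta_0$ has a holomorphic inverse $\phi$ near $0$, which satisfies
 \begin{gather}
  \phi(0)=\zeta_0,\qquad f(\phi(w))\phi'(w)=1.\label{eq:inverse}
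 \end{gather}
 Let $R$ be the largest number in $(0,\delta]$ for which $\phi$ extends to a holomorphic
 map $\bD_R\to\Omega$. By the identity theorem, \eqref{eq:inverse} holds throughout $\bD_R$.

 We use the following textbook result.

 \begin{koebeth}[cf.\ {\cite[Theorem 14.14]{Rudin}}]
  If $g$ is holomorphic and injective on $\bD_r(a)$, then its image contains the open
  disk with center $g(a)$ and radius $r|g'(a)|/4$.
 \end{koebeth}

 \begin{lemma}\label{lem:koebe}
  For every $w\in\bD_R$,
  \begin{gather*}
   \left|\frac{\phi'(w)}{\phi(w)}\right|\le\frac{4}{R-|w|}.
  \end{gather*}
 \end{lemma}

 \begin{proof}
  If $a,b\in\bD_R$ and $\phi(a)=\phi(b)$, then $\phi$ maps the segment $[a,b]$ to a
  closed curve in $\Omega$, and \eqref{eq:inverse} gives
  \begin{gather*}
   b-a=\int_{[a,b]}f(\phi(w))\phi'(w)dw\in P\bZ.
  \end{gather*}
  Since $|b-a|<2\delta$, \eqref{eq:delta} forces $a=b$. Thus $\phi$ is injective.
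  As $\phi$ omits $0$, Koebe's theorem on $\bD_{R-|w|}(w)$ yields
  $(R-|w|)|\phi'(w)|/4\le|\phi(w)|$.
 \end{proof}

 \begin{lemma}\label{lem:radius}
  $R=\delta$.
 \end{lemma}

 \begin{proof}
  Fix $b\in\partial\bD_R$, and consider the real-analytic curve $\gamma(t):=\phi(tb)$,
  $t\in[0,1)$. Along $\gamma$ we have $|f(\zeta)||d\zeta|=R\,dt$ by \eqref{eq:inverse},
  and $|(\log\gamma)'(t)|\le 4/(1-t)$ by Lemma \ref{lem:koebe}. Hence
  \begin{gather*}
   \int_\gamma|\log\zeta|^n|f(\zeta)||d\zeta|
   \le R\int_0^1\left(|\log\zeta_0|+4\log\frac{1}{1-t}\right)^n dt<\infty,
  \end{gather*}
  so by \eqref{eq:complete}, $\gamma$ does not tend to $\infty$.
  Nor does $\gamma$ reach the circle $\{|\zeta|=2\}$: crossing the annulus
  $\{2\le|\zeta|\le 3\}$ contributes at least $\delta$ to $\int|f(\zeta)||d\zeta|$
  by \eqref{eq:delta}, whereas this integral over $\gamma|[0,t]$ equals $Rt<\delta$.
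  Therefore $\gamma(t)$ accumulates at some point $p\in\Omega$ as $t\to 1$.

  It follows in the usual way that $\phi$ extends across $b$. Indeed, since $f(p)\neq 0$,
  a local primitive $F$ of $f$ with $F(p)=0$ maps a neighborhood $U\subset\Omega$ of $p$
  biholomorphically onto some disk $\bD_{2\varepsilon}$. Choose
  $a\in\bD_R\cap\bD_\varepsilon(b)$ with $\phi(a)\in U$ and $|F(\phi(a))|<\varepsilon$,
  and put $c:=a-F(\phi(a))$. Then the disk $B:=\bD_{2\varepsilon}(c)$ contains $a$ and $b$.
  Near $a$, we have $(F\circ\phi)'=1$ by \eqref{eq:inverse}, and so
  \begin{gather*}
   \phi(w)=F^{-1}(w-c).
  \end{gather*}
  The right-hand side is a holomorphic map $B\to\Omega$, and by the identity theorem it
  agrees with $\phi$ on the convex set $B\cap\bD_R$.

  Thus every $b\in\partial\bD_R$ is the center of a disk to which $\phi$ extends with
  values in $\Omega$. These extensions are compatible, because a non-empty intersection
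  of two such disks is convex and meets $\bD_R$. By compactness of $\partial\bD_R$, we
  obtain a holomorphic extension $\bD_{R'}\to\Omega$ with $R'>R$. By the definition of
  $R$, this is possible only if $R=\delta$.
 \end{proof}

 Finally, take $w=0$ in Lemma \ref{lem:koebe}. By \eqref{eq:inverse} and
 Lemma \ref{lem:radius},
 \begin{gather*}
  \frac{1}{|\zeta_0f(\zeta_0)|}=\left|\frac{\phi'(0)}{\phi(0)}\right|\le\frac{4}{\delta}.
 \end{gather*}
 Since $\delta$ does not depend on $\zeta_0$, the function $1/(\zeta f(\zeta))$ is
 bounded on $\{|\zeta|>3\}$. By Riemann's theorem on removable singularities, it extends
 holomorphically to $\infty$. It is not identically zero, so $f$ is meromorphic at $\infty$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{EL}
{\sc Eremenko,~A.~E.{\rm\ and }Lyubich,~M.~Yu.} Dynamical properties of some classes of
  entire functions, {\em Ann. Inst. Fourier (Grenoble)}, {\bf 42}, 4 (1992), 989--1020.

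\bibitem{F}
{\sc Fujimoto,~H.} On the number of exceptional values of the Gauss maps of minimal
  surfaces, {\em J. Math. Soc. Japan}, {\bf 40} (1988), 235--247.

\bibitem{Huber57}
{\sc Huber,~A.} On subharmonic functions and differential geometry in the
  large, {\em Comment. Math. Helv.}, {\bf 32} (1957), 13--72.

\bibitem{L}
{\sc Langley,~J.~K.} Complex flows, escape to infinity and a question of Rubel,
  arXiv:2105.05452 (2021).

\bibitem{OY}
{\sc Okuyama,~Y.{\rm\ and }Yamanoi,~K.} A generalization of a completeness lemma in
  minimal surface theory, arXiv:1402.0938 (2014).

\bibitem{O}
{\sc Osserman,~R.} {\em A survey of minimal surfaces}, Dover Publications Inc.,
  New York, second edition (1986).

\bibitem{Rudin}
{\sc Rudin,~W.} {\em Real and complex analysis}, McGraw-Hill Book Co., New York,
  third edition (1987).

\bibitem{UY}
{\sc Umehara,~M.{\rm\ and }Yamada,~K.} Applications of a completeness lemma in
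  minimal surface theory to various classes of surfaces, {\em Bull. Lond. Math.
  Soc.}, {\bf 43}, 1 (2011), 191--199; arXiv:0909.1128.

\bibitem{UYc}
{\sc Umehara,~M.{\rm\ and }Yamada,~K.} Corrigendum: Applications of a completeness lemma in
  minimal surface theory to various classes of surfaces, {\em Bull. Lond. Math.
  Soc.}, {\bf 44}, 3 (2012), 617--618.

\end{thebibliography}

\end{document}
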